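\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\bS}{\mathbb S}
\newcommand{\bG}{\mathbb G}
\newcommand{\bB}{\mathbb B}
\newcommand{\bJ}{\mathbb J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{exam}{Example}

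\begin{document}

\title[First BGG operators via one--jets]{Solutions of first BGG operators on
homogeneous conformal geometries via one--jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gregorovi\v c and Zalabov\'a that
describes solutions of first BGG operators on homogeneous conformal geometries
by representations of the symmetry group. We write the BGG equation as a linear
condition on one--jets and strengthen it until it is stable under
differentiation. We show that the resulting subspace is the graph of the
required representation. This yields all local and global solutions, and
requires neither a prolongation connection nor holonomy.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of dimension $n=p+q\geq 3$ with a conformal
structure $[g]$ of signature $(p,q)$. Each finite--dimensional representation
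$\rho:\mathfrak{so}(p+1,q+1)\to\gl(\bV)$ determines a conformally invariant
operator $\cD$, the first BGG operator, \cite{CSS,CD}. It acts on sections of a
bundle $\cX\to M$ whose standard fiber is a natural quotient $\pi:\bV\to\bX$.
The equations for Einstein scales, twistor spinors, conformal Killing tensors
and conformal Killing--Yano forms all have the form $\cD\sigma=0$.

We are interested in the case where a Lie group $K$ of symmetries is transitive
on $M$. If the definition of $\cX$ involves an orientation or a spin structure,
then we mean symmetries of this structure too, so that $K$ acts on $\cX$ and
maps solutions to solutions. The group need not be connected and the homogeneous
space need not be reductive. The following result is due to Gregorovi\v c and
Zalabov\'a, \cite[Theorem 1.1]{GZ}. We state it in the strong form, in which
every solution is obtained exactly once.

\begin{thm}\label{thm-intro}
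Suppose that $K$ acts transitively by symmetries of $(M,[g])$, and let $H$ be
the stabilizer of $o\in M$. Then there are a subspace $\bG\subset\bV$ and
representations $\phi:K\to Gl(\bG)$ and $\mu:H\to Gl(\bX)$ such that
$\cX\cong K\times_{\mu(H)}\bX$, the map $\pi:\bG\to\bX$ is $H$--equivariant, and
assigning to $v\in\bG$ the section given by
\[
K\to\bX,\qquad k\mapsto\pi(\phi(k)^{-1}v)
\]
is a linear isomorphism of $\bG$ onto $\ker\cD$.
\end{thm}

The substance of this result is its local version, \cite[Theorem 3.1]{GZ}, which
we prove as Theorem \ref{thm-loc}. It says that the germs of solutions form a
representation $\Phi$ of the Lie algebra $\fk$ of $K$ on a subspace
$\bS\subset\bV$, and that $\bS$ and $\Phi$ can be computed algebraically.

The proof in \cite{GZ}, and its version for parabolic geometries in \cite{GZ2},
rest on the prolongation connection of Hammerl, Somberg, Sou\v cek and
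\v Silhan, \cite{HSSS}. One constructs this connection by successive
normalizations of the curvature, shows that it is unique and hence invariant,
and uses the second splitting operator to identify its parallel sections with
the solutions. One then finds $\bS$ from the holonomy theory of invariant
connections, \cite{KN}. Connections and holonomy were used in this way earlier
for infinitesimal automorphisms, \cite{Ham}, and for twistor spinors,
\cite{Lis}. Alternatively, Theorem \ref{thm-intro} follows by Frobenius
reciprocity from the non--invariant prolongation of \cite{BCEG}. This again
leaves the work to a prolongation theorem for general curved geometries.

On a homogeneous space, no such theorem is needed. Pulled back to $K$, the BGG
equation says that the one--jet of a function $K\to\bV$ lies in a fixed subspace
of $\bV\oplus\Hom(\fk,\bV)$. We shrink this subspace until it is stable under
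differentiation. A single induction (Lemma \ref{lem-graph}) shows that a stable
subspace is a graph, and stability then says exactly that it is the graph of a
representation. So $\bS$ and $\Phi$ appear together, and no connection is
constructed and no curvature is computed. Apart from the definition of $\cD$, we
use only basic Lie theory.

Let us point out the origin of the ingredients. The shrinking step is the
classical prolongation and projection from the formal theory of differential
equations, \cite{Spe}, and stabilizing chains of subspaces are familiar in
homogeneous geometry from \cite{Sin}. Lemma \ref{lem-adj} is due to Kostant,
\cite{Kos}, and applying it degree by degree is the basic device of
\cite{CSS,BCEG,HSSS}. The closest model for our induction is the uniqueness
proof in \cite{HSSS}. Equations requiring a covariant derivative to lie in a
subbundle are also the starting point of the recent procedure of \cite{EL},
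which builds a connection from lifts of the curvature. Our contribution is to
apply the induction directly to the stable space of one--jets.

In Section \ref{sec2}, we recall how to express sections as functions on $K$.
We define $\cD$ in Section \ref{sec-def}, and we prove the local and the global
theorem in Sections \ref{sec-loc} and \ref{sec-glob}. In Section \ref{sec-alg},
we summarize the resulting algorithm and check that our $\bS$ and $\Phi$ are
those of \cite{GZ}.

\subsection*{Notation}

We realize $\fg:=\mathfrak{so}(p+1,q+1)$ as the Lie algebra of matrices
preserving the bilinear form with the $(1,n,1)$--block matrix
\[
\left[\begin{smallmatrix}0&0&1\\0&I_{p,q}&0\\1&0&0\end{smallmatrix}\right],
\qquad I_{p,q}=\operatorname{diag}(-I_p,I_q).
\]
The element $E=\operatorname{diag}(1,0,\dots,0,-1)$ defines the grading
$\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and we put $\fp:=\fg_0\oplus\fg_1$. The
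transposition $\xi\mapsto\xi^\top$ preserves $\fg$ and exchanges the abelian
subalgebras $\fg_{-1}$ and $\fg_1$.

We regard $\bV$ as a real vector space and write $\xi v$ for $\rho(\xi)v$. We
grade each irreducible summand of $\bV$ by the eigenvalues of $E$, shifted to
start at $0$. Thus
\[
\bV=\bV_0\oplus\dots\oplus\bV_N,\qquad \fg_i\bV_j\subset\bV_{i+j},\qquad
\bV^j:=\bigoplus_{i\geq j}\bV_i,
\]
where $\bV_j=0$ for the remaining $j$. We have $\bV^1=\fg_1\bV$, and $\pi$ is
the projection onto $\bX:=\bV/\bV^1$. A subscript $j$ on a vector or on a
$\bV$--valued map denotes its component in $\bV_j$.

\section{Homogeneous conformal structures and tractors}\label{sec2}

\subsection{The conformal extension}

Let $(\cG\to M,\omega)$ be the normal Cartan geometry of $[g]$,
\cite[Theorem 1.6.7]{CS}, or its reduction or covering given by the orientation
or spin structure. Since it is canonical, $K$ acts on $\cG$ and preserves the
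$\fg$--valued Cartan connection $\omega$. Let us fix $u\in\cG$ over $o$. The
pullback of $\omega$ along $k\mapsto ku$ is a left--invariant form on $K$, so it
is given by a linear map
\[
\alpha:\fk\to\fg .
\]
This map is called the normal conformal extension in \cite{GZ}, see also
\cite[Section 1.5.15]{CS}. We write $\bar X$ for the $\fg_{-1}$--component of
$\alpha(X)$. Since $\omega$ identifies $T_oM$ with $\fg/\fp$, the map
$X\mapsto\bar X$ is onto $\fg_{-1}$, and its kernel is the Lie algebra $\fh$ of
$H$. We put $A:=\rho\circ\alpha$. As $\fp$ preserves each $\bV^j$, we have
\begin{equation}\label{fil}\tag{Fil}
A(X)v\equiv\bar Xv_j \pmod{\bV^j}\qquad\text{for } v\in\bV^j,\ X\in\fk .
\end{equation}

\subsection{Sections as functions on the group}\label{sec-fun}

The frame $u$ identifies the fiber $\cX_o$ with $\bX$. Let $\mu$ be the action
of $H$ on this fiber, so that $d\mu(Y)\circ\pi=\pi\circ A(Y)$ for $Y\in\fh$. The
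map $[k,x]\mapsto kx$ is an isomorphism $K\times_{\mu(H)}\bX\cong\cX$. A section
$\sigma$ corresponds to the $H$--equivariant function
$\hat\sigma(k):=k^{-1}(\sigma(ko))$, and its translate $k^{-1}\sigma$
corresponds to $l\mapsto\hat\sigma(kl)$.

We need the tractor bundle $\cV$ with standard fiber $\bV$ only near $o$, where
it exists even if $\rho$ does not integrate to the structure group of $\cG$. Its
sections are the $\bV$--valued functions $s$ near $u$ for which
$ds+\rho(\omega)s$ vanishes on vertical vectors. This form represents
$\nabla s$, where $\nabla$ is the tractor connection. For $f(k):=s(ku)$, it
pulls back to
\[
(\nabla f)(X):=X.f+A(X)f,\qquad X\in\fk,
\]
where $X.f$ is the derivative along the left--invariant vector field. Both $s$
and $f$ are determined by their values over a local section of $K\to M$ through
$e$, and these values are arbitrary. So germs of sections of $\cV$ at $o$ are
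the same as germs at $e$ of functions $f:K\to\bV$ such that $\nabla f$ vanishes
on $\fh$.

\section{Solutions of first BGG operators}\label{sec3}

\subsection{The BGG equation as a first order condition}\label{sec-def}

Let $C^m:=\Hom(\wedge^m\fg_{-1},\bV)$, and choose a basis $\xi_i$ of $\fg_{-1}$
with $\operatorname{tr}(\xi_i\xi_l^\top)=\delta_{il}$. For $v\in C^0=\bV$,
$c\in C^1$ and $\tau\in C^2$, the Lie algebra differential and, up to an
irrelevant non--zero factor, the Kostant codifferential are
\begin{align*}
(\partial v)(\xi)&=\xi v, & (\partial c)(\xi,\eta)&=\xi c(\eta)-\eta c(\xi),\\
\partial^*c&=\textstyle\sum_i\xi_i^\top c(\xi_i), &
(\partial^*\tau)(\eta)&=\textstyle\sum_i\xi_i^\top\tau(\xi_i,\eta).
\end{align*}
Both square to zero, because $\fg_{\pm1}$ are abelian. We put
\[
\bB:=\partial^*(C^2)\subset C^1 .
\]
If $c=\partial^*\tau\in\bB$, then also $c_j=\partial^*\tau_{j-1}\in\bB$. Using
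$X\mapsto\bar X$, we view $C^1$ as the space of linear maps $\fk\to\bV$ that
vanish on $\fh$.

\begin{lem}[Kostant]\label{lem-adj}
Let $m\in\{0,1\}$ and $c\in\partial^*(C^{m+1})$. If $\partial^*\partial c=0$,
then $c=0$.
\end{lem}

\begin{proof}
The skew--symmetric matrices in $\fg$ and the $\sqrt{-1}$--multiples of the
symmetric ones span a compact semisimple Lie algebra. By Weyl's unitary trick,
it preserves a positive definite Hermitian product on $\bV\otimes\mathbb C$. The
real part is a scalar product on $\bV$ for which $\rho(\xi^\top)$ is adjoint to
$\rho(\xi)$. We extend it to the spaces $C^m$ by declaring the $\xi_i$
orthonormal. The above formulas show that $\partial^*$ is adjoint to $\partial$.
Hence $|\partial c|^2=\langle c,\partial^*\partial c\rangle=0$, and writing
$c=\partial^*\tau$, we get $|c|^2=\langle\partial c,\tau\rangle=0$.
\end{proof}

Let us recall the definition of $\cD$ from \cite{CSS,CD}. The maps $\partial^*$
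and $\pi$ are $\fp$--equivariant, so they induce bundle maps. Each section
$\sigma$ of $\cX$ has a unique lift $s=\cL\sigma$ to $\cV$ with
$\partial^*\nabla s=0$. Indeed, in a local trivialization and for $j\geq1$, the
component $(\partial^*\nabla s)_j$ is the sum of $\partial^*\partial s_j$ and a
differential expression in $s_0,\dots,s_{j-1}$, and $\partial^*\partial$ is
invertible on $\bV_j\subset\partial^*(C^1)$ by Lemma \ref{lem-adj}. Then
$\cD\sigma$ is the class of $\nabla\cL\sigma$ in
$\ker\partial^*/\im\partial^*$.

Since $\im\partial^*\subset\ker\partial^*$, the sections $s$ with $\nabla s$ in
$\im\partial^*$ are precisely the lifts $\cL\sigma$ of the solutions $\sigma$.
Let $f_\sigma$ be the function representing $\cL\sigma$, so that
$\hat\sigma=\pi\circ f_\sigma$ near $e$. Elements of $\bB$ vanish on $\fh$.
Thus, by Section \ref{sec-fun}, the map $\sigma\mapsto f_\sigma$ is a linear
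bijection from the germs of solutions at $o$ to the germs at $e$ of functions
$f:K\to\bV$ such that
\begin{equation}\label{bgg}\tag{BGG}
\nabla f \text{ has values in } \bB .
\end{equation}

\subsection{Local solutions}\label{sec-loc}

We record the one--jet of $f$ as the function $Jf:=(f,\,X\mapsto -X.f)$ with
values in $\bJ:=\bV\oplus\Hom(\fk,\bV)$. Let us write $Av$ for the map
$X\mapsto A(X)v$. Then \eqref{bgg} says that $Jf$ has values in
\begin{equation}\label{j0}\tag{J0}
\bJ_0:=\{(v,a)\in\bJ:\ a-Av\in\bB\}.
\end{equation}

\begin{defn}
For a subspace $W\subset\bJ$, we denote by $W'$ the subspace of all $(v,a)\in W$
for which there is a linear map $\fk\to\Hom(\fk,\bV)$, $X\mapsto b_X$, with
\begin{equation}\label{der}\tag{Der}
(a(X),b_X)\in W,\qquad b_Y(X)-b_X(Y)=a([X,Y])
\end{equation}
for all $X,Y\in\fk$. We call $W$ \emph{stable} if $W'=W$.
\end{defn}

The subspaces $\bJ_{m+1}:=(\bJ_m)'$ decrease. So after at most
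$\dim\bJ_0\leq(n+1)\dim\bV$ steps, they reach a stable subspace $\bJ_\infty$.

\begin{thm}\label{thm-loc}
There are a subspace $\bS\subset\bV$ and a representation
$\Phi:\fk\to\gl(\bS)$ such that
\[
\bJ_\infty=\{(v,\,X\mapsto\Phi(X)v):\ v\in\bS\},
\]
and $\pi:\bS\to\bX$ is $\fh$--equivariant. The map
$\sigma\mapsto v:=f_\sigma(e)$ is a linear isomorphism from the germs at $o$ of
solutions of $\cD\sigma=0$ onto $\bS$, and
\begin{equation}\label{sol}\tag{Sol}
f_\sigma(\exp X)=\exp(-\Phi(X))v,\qquad
\hat\sigma(\exp X)=\pi\big(\exp(-\Phi(X))v\big)
\end{equation}
for all $X\in\fk$ close to $0$.
\end{thm}

The main point is that $\bJ_\infty$ is a graph.

\begin{lem}\label{lem-graph}
If $W\subset\bJ_0$ is stable and $(0,a)\in W$, then $a=0$.
\end{lem}

\begin{proof}
We prove by induction on $j$ that
\[
(v,a)\in W,\ v\in\bV^j\quad\Longrightarrow\quad
a-Av\text{ has values in }\bV^j .
\]
This is trivial for $j=0$, and it is the claim of the lemma for $j=N+1$.

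Assume that it holds for $j$, and let $(v,a)\in W$ with $v\in\bV^{j+1}$. Then
$c:=a-Av\in\bB$ has values in $\bV^j$, and we have to show $c_j=0$. By
\eqref{fil}, the map $a$ has values in $\bV^j$ too, and
\[
a_j=c_j+\partial v_{j+1}\in C^1 .
\]
Choose $b$ as in \eqref{der}. Since $(a(X),b_X)\in W$ and $a(X)\in\bV^j$, the
induction hypothesis applies to this pair as well. Together with \eqref{fil}, it
gives $b_X(Y)\equiv A(Y)a(X)\equiv\bar Ya_j(X)$ modulo $\bV^j$. Therefore,
\[
\bar Xa_j(Y)-\bar Ya_j(X)\equiv b_Y(X)-b_X(Y)=a([X,Y])\equiv0\pmod{\bV^j}.
\]
The left hand side lies in $\bV_{j-1}$, so it vanishes. This means
$\partial a_j=0$, and hence $\partial c_j=0$. Since $c_j\in\bB$, Lemma
\ref{lem-adj} gives $c_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-loc}]
Let $\bS$ be the projection of $\bJ_\infty$ to $\bV$. By Lemma \ref{lem-graph},
each $v\in\bS$ belongs to exactly one pair $(v,a)\in\bJ_\infty$, and we put
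$\Phi(X)v:=a(X)$. Since $\bJ_\infty$ is stable, the first condition in
\eqref{der} shows that $\Phi(X)v\in\bS$ and $b_X(Y)=\Phi(Y)\Phi(X)v$. The second
one then reads
\[
\Phi(X)\Phi(Y)v-\Phi(Y)\Phi(X)v=\Phi([X,Y])v,
\]
so $\Phi$ is a representation. Elements of $\bB$ vanish on $\fh$, so
$\Phi(Y)v=A(Y)v$ for $Y\in\fh$, and $\pi$ is $\fh$--equivariant.

Next, suppose that $Jf=(f,a)$ has values in a subspace $W$. Then so does its
derivative $-X.Jf=(a(X),b_X)$, where $b_X(Y)=X.(Y.f)$, and
\[
b_Y(X)-b_X(Y)=-[X,Y].f=a([X,Y]).
\]
Thus $Jf$ has values in $W'$. Consequently, $Jf$ has values in $\bJ_0$ if and
only if it has values in $\bJ_\infty$. In other words, \eqref{bgg} holds if and
only if $f$ has values in $\bS$ and
\[
X.f=-\Phi(X)f\qquad\text{for all }X\in\fk .
\]
Integrating along $t\mapsto\exp(tX)$, we obtain \eqref{sol}, so $f(e)$
determines the germ of $f$. Conversely, $\Phi$ integrates to a local
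homomorphism $\psi$ from $K$ to $Gl(\bS)$, and for each $v\in\bS$, the function
$f(k):=\psi(k)^{-1}v$ solves the last equation with $f(e)=v$.
\end{proof}

\subsection{Global solutions}\label{sec-glob}

It remains to apply the usual argument of Frobenius reciprocity.

\begin{proof}[Proof of Theorem \ref{thm-intro}]
We found $\mu$ and the isomorphism $\cX\cong K\times_{\mu(H)}\bX$ in Section
\ref{sec-fun}. Let $\sigma\in\ker\cD$. Formula \eqref{sol} for the solutions
$k^{-1}\sigma$ shows that $\hat\sigma$ is real analytic near each $k\in K$. So
if $f_\sigma(e)=0$, then $\hat\sigma$ vanishes on the identity component of $K$.
This component is transitive on the connected manifold $M$, and hence
$\sigma=0$.

Thus $\sigma\mapsto v=f_\sigma(e)$ identifies $\ker\cD$ with a subspace
$\bG\subset\bS$. Let $\phi$ be the action of $K$ on $\ker\cD$, transferred to
$\bG$. It is smooth, because $\hat\sigma(k^{-1}l)$ is smooth in $k$ and the
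components of the evaluations at $l\in K$ span the dual of $\ker\cD$. Applying
the identity $\pi(v)=\hat\sigma(e)$ to $k^{-1}\sigma$, we get
\[
\pi(\phi(k)^{-1}v)=\hat\sigma(k).
\]
For $k=h^{-1}\in H$, this gives $\pi(\phi(h)v)=\mu(h)\pi(v)$.
\end{proof}

The space $\bG$ can be read off from $\Phi$ and $\mu$.

\begin{cor}\label{cor-glob}
The derivative of $\phi$ is the restriction of $\Phi$ to $\bG$. Moreover, $\bG$
is the largest subrepresentation of $\bS$ that integrates to a representation of
$K$ for which $\pi$ is $H$--equivariant.
\end{cor}

\begin{proof}
For small $X$, the function $l\mapsto f_\sigma(\exp(X)l)$ satisfies \eqref{bgg}
and projects to the function of $\exp(-X)\sigma$. Evaluating at $e$, we get
$\phi(\exp(-X))v=\exp(-\Phi(X))v$, which is the first claim.

Let $\psi:K\to Gl(U)$ integrate a subrepresentation $U\subset\bS$, with $\pi|_U$
being $H$--equivariant. For $v\in U$, the function $k\mapsto\pi(\psi(k)^{-1}v)$
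defines a global section $\sigma_v$ of $\cX$. By \eqref{sol}, its germ at $o$ is
the solution corresponding to $v$. Since
$k^{-1}\sigma_v=\sigma_{\psi(k)^{-1}v}$, it is a solution near every point $ko$.
So $v\in\bG$.
\end{proof}

\begin{exam}
The equivariance condition is not mentioned in the description of $\bG$ in the
introduction of \cite{GZ}, but it is needed when $H$ is disconnected. Consider
Einstein scales on the round $\R P^n$, with $n$ even and $K=SO(n+1)$. The local
solutions come from the affine functions on $\R^{n+1}\supset S^n$. So
$\bS=\R\oplus\R^{n+1}$ integrates to $K$, while only the constants descend to
$\R P^n$ and $\bG=\R$.
\end{exam}

\subsection{Algorithm, normal solutions and the prolongation connection}
\label{sec-alg}

The proof provides the following procedure, whose input is $\alpha$ and $\rho$.
\begin{enumerate}
\item Compute $\bB$ and the subspace \eqref{j0}.
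\item Replace $W=\bJ_0$ by $W'$ repeatedly, until the dimension stops dropping.
Each step amounts to eliminating $b$ from the linear system \eqref{der}.
\item Read off $\bS$ and $\Phi$ from the resulting graph. The local solutions
are given by \eqref{sol}, and Corollary \ref{cor-glob} selects the global ones.
\end{enumerate}
A solution is called normal if $\nabla\cL\sigma=0$. The same procedure and the
same proof, with $\bB$ replaced by $0$, give the normal solutions.

Finally, \cite[Theorem 3.1]{GZ} also states that the tractors in \eqref{sol} are
parallel for the prolongation connection. By definition, \cite{HSSS}, this is a
connection $\tilde\nabla=\nabla+\Psi$ on $\cV$, where the endomorphism valued
one--form $\Psi$ preserves the filtration, such that $\Psi s\in\im\partial^*$
and $\partial^*(\tilde Rs)=0$ for the curvature $\tilde R$ and all sections $s$.
We did not use this connection above, and the statement, which goes back to
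\cite{HSSS}, follows directly from its definition.

\begin{prop}
The local parallel sections of $\tilde\nabla$ are precisely the lifts
$\cL\sigma$ of the local solutions. In particular, $\bS$ and $\Phi$ coincide
with those of \cite{GZ}.
\end{prop}

\begin{proof}
If $\tilde\nabla s=0$, then $\nabla s=-\Psi s$ lies in $\im\partial^*$, so $s$
is the lift of a solution. Conversely, if $\nabla s$ lies in $\im\partial^*$,
then so does $c:=\tilde\nabla s$, and
$\partial^*d^{\tilde\nabla}c=\partial^*(\tilde Rs)=0$. Suppose that $c$ has
values in $\bV^j$ in a local trivialization. Then
$d^{\tilde\nabla}c\equiv\partial c_j$ modulo $\bV^j$, so
$\partial^*\partial c_j=0$, and $c_j=0$ by Lemma \ref{lem-adj}. By induction,
$c=0$. Thus in both constructions, $\bS$ consists of the values $f_\sigma(e)$,
and $\Phi$ is determined by \eqref{sol}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCEG} T. Branson, A. \v Cap, M. Eastwood, A. R. Gover,
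\emph{Prolongations of geometric overdetermined systems}, Internat. J. Math.
\textbf{17} (2006), 641--664.

\bibitem{CD} D. M. J. Calderbank, T. Diemer, \emph{Differential invariants and
curved Bernstein--Gelfand--Gelfand sequences}, J. Reine Angew. Math.
\textbf{537} (2001), 67--103.

\bibitem{CS} A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I: Background
and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{CSS} A. \v Cap, J. Slov\'ak, V. Sou\v cek,
\emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. \textbf{154} (2001),
97--113.

\bibitem{EL} M. Eastwood, T. Leistner, \emph{Prolongation and Killing
two-tensors}, arXiv:2604.17855.

\bibitem{GZ} J. Gregorovi\v c, L. Zalabov\'a, \emph{First BGG operators on
homogeneous conformal geometries}, Classical Quantum Gravity \textbf{40} (2023),
065010. We refer to the preprint arXiv:2205.08323.

\bibitem{GZ2} J. Gregorovi\v c, L. Zalabov\'a, \emph{First BGG operators via
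homogeneous examples}, arXiv:2107.10668.

\bibitem{Ham} M. Hammerl, \emph{Homogeneous Cartan geometries},
arXiv:math/0703627.

\bibitem{HSSS} M. Hammerl, P. Somberg, V. Sou\v cek, J. \v Silhan, \emph{On a
new normalization for tractor covariant derivatives}, J. Eur. Math. Soc.
\textbf{14} (2012), 1859--1883.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential
Geometry I, II}, Interscience, 1963, 1969.

\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem{Lis} A. Lischewski, \emph{Computation of generalized Killing spinors on
reductive homogeneous spaces}, arXiv:1409.2664.

\bibitem{Sin} I. M. Singer, \emph{Infinitesimally homogeneous spaces}, Comm.
Pure Appl. Math. \textbf{13} (1960), 685--697.

\bibitem{Spe} D. C. Spencer, \emph{Overdetermined systems of linear partial
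differential equations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 179--239.

\end{thebibliography}

\end{document}
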